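# Optimal many-outcome measurements for the nonlocality test of squeezed states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the violation of the Collins-Gisin-Linden-Massar-Popescu (CGLMP) inequality by any pure state, for all measurements and any number of outcomes. The bound is the solution of a convex variational problem for the Schmidt coefficients. It is exact when the state is supplemented by unlimited maximal entanglement, and it is then approached by phase shifts and Fourier transformations. For the two-mode squeezed vacuum, the same problem gives the exact optimum over all squeezings and measurements in the many-outcome limit. This optimum is approached at infinite squeezing and lies between 3.29 and 3.42, above the value 2.97 of maximally entangled states and below the algebraic maximum 4. For $M$ squeezed pairs the optimum is $4-(\pi^2+o(1))/(4M)$.

## 1. Introduction

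Measurements with many outcomes can reveal stronger nonlocality than dichotomic ones. The standard test is the inequality $B_d\le2$ of Collins *et al.* [1], for two settings and $d$ outcomes per party. With Fourier measurements on a maximally entangled state, $B_d$ tends to $32G/\pi^2\approx2.9698$, where $G$ is Catalan's constant. Acín *et al.* [2] found that partially entangled states do better. Zohren and Gill [3] conjectured that specially designed states approach the algebraic maximum 4, and this was proved in [4].

Less is known when the state is given and only the measurements can be chosen. Chen, Deng and Hu [5] showed that every entangled pure state of two qudits violates the inequality. Loubenets and Namkung [6] bounded general Bell violations in terms of Schmidt coefficients, but their bounds do not exclude the value 4 for a strongly squeezed state.

For continuous-variable (CV) systems, Brukner *et al.* [7] proposed measurements that act on the photon number modulo $d$. Son, Lee and Kim [8] optimized these numerically over SU($d$) for the two-mode squeezed vacuum, with $d\le5$. Their largest value, 3.00187, occurs at finite squeezing, while infinite squeezing returns the maximally entangled value. Chen *et al.* [9] extrapolated a value of about 3.129 for a closely related Bell function as $d\to\infty$. These results concern restricted families of measurements. To our knowledge, they have not been complemented by any upper bound that separates strongly squeezed states from 4.

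In this paper, we remove the restriction on the measurements. We derive an upper bound for every pure state, Eq. (13), and prove that it is exact in the limit of many Schmidt coefficients, Eq. (18). This gives the optimum for any number of squeezed pairs as a variational formula, Eq. (19). We bracket it for one pair in Eq. (21) and find its sharp asymptotic form for many pairs in Eq. (24).

The upper bound uses the method of subharmonic functions, known from sharp inequalities for the Hilbert transform [10]. The analogy between that transform and triangular truncation is classical [11], and Long [12] has recently used it for sharp matrix inequalities. Spectral curves of Hermitian pencils, which we also use, are central to the work of Stahl and Heinävaara [13]. The proof of exactness adapts the envelope construction of Poletsky and of Bu and Schachermayer [14]. The statements we need from these methods are derived below.

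## 2. Bell's inequality for a given entangled state

In this section, we write the Bell function in terms of a single normal matrix and bound it by the eigenvalues of that matrix.

### 2.1. Bell function as a triangular sum

Let Alice's outcomes be $X_1,X_3$ and Bob's be $X_2,X_4$, with values in $\{0,\dots,d-1\}$. Following [3], we use

$$W=2\big[P(X_1\le X_2)+P(X_2\le X_3)+P(X_3\le X_4)+P(X_4<X_1)\big]-4 .\tag{1}$$

Put $Y_j=X_{j+1}-X_j$ for $j\le3$ and $Y_4=X_1-X_4-1$. The CGLMP function in the correlation form of [8] is $B_d=\sum_j\langle1-2(Y_j\bmod d)/(d-1)\rangle$. Since $\sum_j\langle Y_j\rangle=-1$, and reduction modulo $d$ adds $d$ exactly when $Y_j<0$,

$$B_d=W+\frac{W-2}{d-1}.\tag{2}$$

Thus $W\le2$ is the CGLMP inequality, and the two normalizations agree as $d\to\infty$.

For $|\psi\rangle=\sum_{k\ge0}s_k|k,k\rangle$ with $s_0\ge s_1\ge\dots\ge0$, let $W(\psi)$ be the supremum of $W$ over all $d$ and all positive-operator-valued measurements. For an unnormalized vector we take the expectation of the same Bell operator. That operator has norm at most 4, so

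$$|W(\psi)-W(\psi')|\le4(\|\psi\|+\|\psi'\|)\,\|\psi-\psi'\|.\tag{3}$$

Suppose that $\psi$ has finite rank. By Naimark's theorem we may take the measurements to be projective on a finite-dimensional space, padding $S=\mathrm{diag}(s_k)$ with zeros. Choose an eigenbasis $\{e^j_k\}$ for each measurement, and replace Bob's vectors by their complex conjugates. The joint probabilities are then sums of the numbers $|\langle e^j_k|S|e^{j+1}_l\rangle|^2$, with $j$ taken modulo 4.

Consider the matrix

$$N=\sum_{j=1}^4|j\rangle\langle j+1|\otimes S$$

in the basis $|j\rangle\otimes e^j_k$, ordered first by outcome and then by $j$. The four events in Eq. (1) correspond exactly to the entries above the diagonal. Hence

$$W=Q(N),\qquad Q(N):=\sum_{k<l}\big(|N_{kl}|^2-|N_{lk}|^2\big).\tag{4}$$

The matrix $N$ is normal, and its eigenvalues $i^js_k$ do not depend on the measurements.

### 2.2. Admissible functions

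Write $w=x+iy$. We call $u:\mathbb C\to\mathbb R$ *admissible* if it is convex, $u(0)=0$, $u(iw)=u(w)$, and

$$\det D^2u\ge1\quad\text{almost everywhere}.$$

The Hessian exists almost everywhere by Alexandrov's theorem. An example is $|w|^2/2$. We use three elementary properties.

**A.1** An admissible function is nonnegative and satisfies $u(cw)\le c\,u(w)$ for $0\le c\le1$. The function $u(cw)/c^2$ is admissible for every $c>0$.

**A.2** Convexity and the determinant condition are preserved by convolution with a smooth probability kernel. Indeed, the singular part of the distributional Hessian is positive, and $\det^{1/2}$ is concave and increasing on positive matrices. They are also preserved by locally uniform limits. To see this, first pass to the limit in the convolutions, and then shrink the kernel at a point of twice differentiability.

**A.3** Suppose $u$ is admissible only on the open square $\Diamond_R=\{|x|+|y|<R\}$. Then it agrees on any smaller square $\Diamond_{R'}$ with an admissible function on $\mathbb C$. Take $R'<R_1<R_2<R$ and $v=|w|^2/2+C(|x|+|y|-R_1)$ with $C$ large. The extension is $\max(u,v)$ in $\Diamond_{R_2}$ and $v$ outside.

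A *profile* is a bounded, nonincreasing, nonnegative function $\sigma\in L^2(0,\infty)$. We define

$$\Gamma(\sigma)=\inf_{u\ \mathrm{admissible}}8\int_0^\infty u(\sigma(x))\,dx\ \le\ 4\|\sigma\|^2 .\tag{5}$$

By A.1, $\Gamma$ is unchanged when $\sigma(x)$ is replaced by $\sqrt a\,\sigma(ax)$. If $u$ is admissible on $\Diamond_R$ and $\sigma\le R$, then A.1 and A.3 give

$$\Gamma(\sigma)\le\frac8{c^2}\int_0^\infty u(c\sigma(x))\,dx,\qquad0<c<1.\tag{6}$$

### 2.3. Inequality for normal matrices

Let $N=H+iK$ be any normal $n\times n$ matrix, with $H$ and $K$ Hermitian and with eigenvalues $\lambda_j$. To bound $Q(N)$ in terms of the eigenvalues, we may assume that $N$ maximizes $Q$ on its unitary orbit.

Define the Hermitian matrix $\tilde H_{kl}=-i\,\mathrm{sgn}(l-k)H_{kl}$, and likewise $\tilde K$. Then

$$Q=2\,\mathrm{Tr}\,\tilde HK=-2\,\mathrm{Tr}\,H\tilde K .$$

Under $\delta N=i[Y,N]$ with $Y$ Hermitian, $\delta Q=-2i\,\mathrm{Tr}\,Y([\tilde H,K]+[H,\tilde K])$. At the maximum, therefore, $[\tilde H,K]+[H,\tilde K]=0$.

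The matrices $H+i\tilde H$ and $K+i\tilde K$ are upper triangular, so their commutator is strictly upper triangular. It equals $-[\tilde H,\tilde K]$, which is anti-Hermitian, and so it vanishes. Consequently

$$\mathcal A(\tau)=\tau H+\tilde H,\qquad\mathcal B(\tau)=\tau K+\tilde K$$

commute for every complex $\tau$.

Let $(a_j,b_j)$ be their joint eigenvalues, which depend continuously on $\tau$ as a multiset. For $\tau=\xi+i\eta$ with $\eta>0$, put

$$w_j=x_j+iy_j=\frac{\mathrm{Im}\,a_j+i\,\mathrm{Im}\,b_j}{\eta},\qquad\omega_j=\frac{\mathrm{Im}(\bar a_jb_j)}{\eta}.$$

For a smooth convex $u$ with $\det D^2u\ge1$, define

$$F(\tau)=\sum_ju(w_j),\qquad\Omega(\tau)=\sum_j\omega_j,\qquad F_0=\sum_ju(\lambda_j).$$

In an orthonormal basis that triangularizes both $\mathcal A$ and $\mathcal B$, we have $w_j=N_{jj}$ and $\omega_j=\tilde H_{jj}K_{jj}-H_{jj}\tilde K_{jj}$. Thus $F$ and $\Omega$ are bounded, and Jensen's inequality gives $F\le F_0$. At $\tau=i$ both matrices are lower triangular in the original basis, where $\tilde H$ and $\tilde K$ have zero diagonals. Hence

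$$\Omega(i)=0,\qquad F(i)=\sum_ku(N_{kk}).\tag{7}$$

The two matrices can also be triangularized together over the algebraic closure of $\mathbb C(\tau)$. Outside a finite set of values of $\tau$, this gives a locally holomorphic triangularizing matrix $T(\tau)$ and holomorphic branches $a_j,b_j$. With a prime denoting $d/d\tau$,

$$\sum_ja_jb_j'=\mathrm{Tr}\,\mathcal A\mathcal B'+\mathrm{Tr}\big([\mathcal A,\mathcal B]T'T^{-1}\big)=\mathrm{Tr}\,\mathcal A\mathcal B'.$$

The same holds with $\mathcal A$ and $\mathcal B$ exchanged, so

$$\sum_j(a_jb_j'-a_j'b_j)=\mathrm{Tr}(\tilde HK-H\tilde K)=Q.\tag{8}$$

On the real axis the branches are real, so $\omega_j\to a_jb_j'-a_j'b_j$ as $\tau$ approaches a nonexceptional real point. By Eq. (8), $\Omega\to Q$ there.

We now compute the Laplacian in $\tau$ for one branch. We have $x_\eta+ix_\xi=(a'-x)/\eta$, and similarly for $y$. With $J=x_\eta y_\xi-x_\xi y_\eta$ and $P=\mathrm{Im}(\bar ab)$,

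$$\begin{aligned}
\eta^2J&=\mathrm{Im}(\bar a'b')-x\,\mathrm{Im}\,b'+y\,\mathrm{Im}\,a',\\
\Delta P&=4\,\mathrm{Im}(\bar a'b'),\\
P_\eta&=\mathrm{Re}(ab'-a'b)+2\eta\,(x\,\mathrm{Im}\,b'-y\,\mathrm{Im}\,a').
\end{aligned}$$

Since $\omega=P/\eta$, it follows that

$$\eta^2\Delta\omega=\eta\Delta P-2P_\eta+2\omega=4\eta^3J-2\,\mathrm{Re}(ab'-a'b)+2\omega .$$

Summing over the branches and using Eq. (8), we obtain

$$\Delta(Q-\Omega)=\frac{2(Q-\Omega)}{\eta^2}-4\eta\sum_jJ_j.\tag{9}$$

The functions $\eta$ and $\eta w$ are harmonic, so the first derivatives of $u$ cancel in $\Delta(\eta\,u(w))$. This leaves

$$\Delta\big(\eta\,u(w)\big)=\eta\big(D^2u[w_\xi,w_\xi]+D^2u[w_\eta,w_\eta]\big)\ge2\eta\sqrt{\det D^2u}\,|J|\ge2\eta|J|.\tag{10}$$

Now set $\Psi=Q-\Omega+2\eta(F-F_0)$. Equations (9) and (10), together with $F\le F_0$, give

$$\Delta\Psi\ge\frac{2(Q-\Omega)}{\eta^2}\ge\frac{2\Psi}{\eta^2}.$$

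Hence $\max(\Psi,0)$ is bounded and subharmonic on the upper half-plane minus a finite set. It tends to zero at all but finitely many boundary points. Finite exceptional sets do not affect the maximum principle for bounded subharmonic functions [15], so $\Psi\le0$. By continuity this includes $\tau=i$, where Eq. (7) gives

$$Q\le2\sum_ju(\lambda_j)-2\sum_ku(N_{kk}).\tag{11}$$

By A.2, the smoothness assumption can be removed. Since admissible functions are nonnegative, *every normal matrix and every admissible $u$ satisfy*

$$Q(N)\le2\sum_ju(\lambda_j).\tag{12}$$

### 2.4. Upper bound for a pure state

We apply Eq. (12) to the matrix in Eq. (4). States of infinite rank follow by truncation and Eq. (3). We conclude that *for every pure state, all measurements and any number of outcomes,*

$$W\le\Gamma(\psi):=\inf_{u\ \mathrm{admissible}}8\sum_ku(s_k).\tag{13}$$

One choice of $u$ gives a closed form. For $|\alpha|,|\beta|<\pi/2$, define $\Phi$ by $\Phi(0,0)=0$ and

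$$\Phi_\alpha=\mathrm{arsinh}(\cos\beta\tan\alpha),\qquad\Phi_\beta=\mathrm{arsinh}(\cos\alpha\tan\beta).$$

With $D=(1-\sin^2\alpha\sin^2\beta)^{1/2}$, both mixed derivatives equal $-\sin\alpha\sin\beta/D$, so $\Phi$ exists. Also $\Phi_{\alpha\alpha}=\cos\beta/(D\cos\alpha)$ and $\Phi_{\beta\beta}=\cos\alpha/(D\cos\beta)$, so the Hessian is positive with determinant 1. Therefore

$$u_0(w)=\frac2{\pi^2}\,\Phi\Big(\frac\pi2(x+y),\frac\pi2(x-y)\Big)$$

is admissible on $\Diamond_1$. Up to normalization it is the surface tension of domino tilings [16]. On the real axis, $u_0'(s)=(2/\pi)\,\mathrm{arsinh}\sin(\pi s/2)$. Rescaling by $s_0$ and using Eq. (6), we find

$$W\le\frac{32s_0^2}{\pi^2}\sum_k\int_0^{\pi s_k/2s_0}\mathrm{arsinh}(\sin\alpha)\,d\alpha.\tag{14}$$

For equal Schmidt coefficients the right-hand side is $32G/\pi^2$, the limiting value found in [1].

## 3. Fourier measurements for a highly degenerate state

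In this section, we show that Eq. (13) becomes exact when the Schmidt coefficients are numerous and slowly varying.

### 3.1. Measurement associated with a periodic function

Let $f$ be a piecewise continuous function on $\mathbb R/\mathbb Z$ whose values lie on the real and imaginary axes. In terms of its Fourier coefficients, put

$$Q(f)=\sum_k\mathrm{sgn}(k)\,|\hat f(k)|^2 .$$

Consider the vector $\sum_{l=0}^{n-1}|f(l/n)|\,|l,l\rangle$. Write $\mathrm{diag}(f(l/n))=S\Theta$, where $\Theta$ is diagonal and $\Theta^4=1$. For measurement $j$, assign the outcome $k$ to

$$e^j_k=\Theta^j\frac1{\sqrt n}\sum_le^{-2\pi ikl/n}|l\rangle ,$$

with complex conjugation for Bob. This is a phase shift followed by a Fourier transformation.

For every $j$, we have $\langle e^j_k|S|e^{j+1}_m\rangle=\hat f_n(m-k)$, where $\hat f_n$ denotes the discrete Fourier coefficients. Ties contribute positively in three terms of Eq. (1) and equally negatively in the fourth. Hence

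$$W\ge4n\sum_{k=1}^{n-1}\Big(1-\frac{2k}n\Big)|\hat f_n(k)|^2=4n\big(Q(f)+o(1)\big).\tag{15}$$

The limit holds because $\hat f_n(k)\to\hat f(k)$ for each fixed $k$ and the sums of squares converge to $\|f\|^2$. Comparing with Eq. (13), we also obtain, for admissible $u$,

$$Q(f)\le2\int_0^1u(f(t))\,dt.\tag{16}$$

### 3.2. Optimality for finitely many Schmidt values

Let the profile $\sigma$ take the nonzero values $s_1>\dots>s_p$ on intervals of lengths $m_1,\dots,m_p>0$. Let $\mathcal F$ be the set of step functions with values $0$ or $i^js_k$, and let $m_k(f)$ be the length of the set where $|f|=s_k$. Define

$$\gamma(m)=\sup\Big\{\sum_bc_bQ(f_b):\ f_b\in\mathcal F,\ c_b\ge0,\ \sum_bc_b\,m_k(f_b)=m_k\ \text{for all }k\Big\},$$

where the sums are finite. For large $a$, take a direct sum of the constructions of Section 3.1, with $\lfloor ac_b\rfloor$ levels in block $b$ and all amplitudes divided by $\sqrt a$. Its Bell value is at least $4\sum_bc_bQ(f_b)-o(1)$. We show that $4\gamma(m)\ge\Gamma(\sigma)$.

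The function $\gamma$ is finite, concave and homogeneous of degree one on the positive orthant. It therefore has a supporting linear function at $m$. That is, there are numbers $y_k$ such that

$$\gamma(m)=\sum_ky_km_k,\qquad Q(f)\le y(f):=\sum_ky_km_k(f)\quad(f\in\mathcal F).$$

On the closure of $\Diamond_{s_1}$, define

$$u(w)=\tfrac12\inf\Big\{y(f)-Q(f):\ f\in\mathcal F,\ \int_0^1f=w\Big\}.$$

This function is bounded, nonnegative and invariant under $w\to iw$. Constant functions $f$ show that $u(0)=0$ and $2u(s_k)\le y_k$.

Divide the circle into $\ell$ equal intervals $I_l$, and let $g$ take a value $g_l$ in the closed square on each $I_l$. Choose $f_l\in\mathcal F$ with mean $g_l$. For $n$ divisible by $\ell$, set $f^{(n)}(t)=f_l(nt)$ on $I_l$. This function belongs to $\mathcal F$, has the same mean as $g$, and satisfies $y(f^{(n)})=\ell^{-1}\sum_ly(f_l)$. Moreover,

$$f^{(n)}(t)=g(t)+\sum_{k\ne0}\varphi_k(t)e^{2\pi iknt},\qquad\varphi_k=\hat f_l(k)\ \text{on }I_l .$$

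The tail of this series is small in $L^2$, uniformly in $n$. As $n\to\infty$, the remaining terms concentrate around the separate frequencies $kn$. Thus $Q(f^{(n)})\to Q(g)+\ell^{-1}\sum_lQ(f_l)$. Taking the infimum over the $f_l$ gives

$$2u\Big(\int_0^1g\Big)\le2\int_0^1u(g)-Q(g).\tag{17}$$

A two-valued $g$ has $Q(g)=0$, so $u$ satisfies the convexity inequality for rational weights. Being bounded, it is convex and continuous in the open square. By approximation, Eq. (17) then holds for the small ellipses

$$g(t)=w+\delta(e_1\cos2\pi t+e_2\sin2\pi t),\qquad Q(g)=\delta^2\,\mathrm{Im}(\bar e_1e_2).$$

At a point of twice differentiability, letting $\delta\to0$ gives

$$D^2u[e_1,e_1]+D^2u[e_2,e_2]\ge2\,\mathrm{Im}(\bar e_1e_2)$$

for all $e_1,e_2$. Choosing them along the principal axes shows that $\det D^2u\ge1$. So $u$ is admissible on $\Diamond_{s_1}$. Equation (6), with rational $c\to1$, now gives

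$$\Gamma(\sigma)\le8\sum_km_ku(s_k)\le4\gamma(m).$$

### 3.3. Limit of a sequence of states

Let $\psi_n$ be normalized states with Schmidt coefficients $s^{(n)}_k$. Suppose that, for some $a_n\to\infty$, the functions $\sqrt{a_n}\,s^{(n)}_{\lfloor a_nx\rfloor}$ converge in $L^2$ to a profile $\sigma$. When Schmidt bases are matched in decreasing order, the distance between two vectors equals the $L^2$ distance between these functions.

For an upper bound, average $\sigma$ over consecutive intervals of length $1/a_n$. This defines vectors $\psi_n'$ with $\|\psi_n-\psi_n'\|\to0$. Equation (13), A.1 and Jensen's inequality give $W(\psi_n')\le\Gamma(\sigma)$. By Eq. (3), $\limsup W(\psi_n)\le\Gamma(\sigma)$.

For a lower bound, choose finite-valued profiles $\sigma_k\uparrow\sigma$. Section 3.2 and Eq. (3) give

$$\liminf_nW(\psi_n)\ge\Gamma(\sigma_k)-8\|\sigma-\sigma_k\| .$$

It remains to show that $\Gamma(\sigma)\le\liminf_k\Gamma(\sigma_k)$. Choose admissible $u_k$ within $1/k$ of the infimum for $\sigma_k$, and put $R=\sup\sigma$. For $R'<R$, the set $\{\sigma_k>R'\}$ eventually has length bounded away from zero. Hence $u_k(R')$ is bounded, and by convexity $u_k$ is uniformly bounded on $\Diamond_{R'}$.

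Pass to a subsequence that realizes the lower limit and converges locally uniformly on $\Diamond_R$. Its limit $u$ is admissible there by A.2. For $c<1$, Fatou's lemma gives $8\int u(c\sigma)\le\liminf\Gamma(\sigma_k)$, and Eq. (6) completes the argument.

We have shown that *for every such sequence of states,*

$$\lim_{n\to\infty}W(\psi_n)=\Gamma(\sigma),\tag{18}$$

*and direct sums of phase-shifted Fourier measurements approach this limit.* In particular, let $\phi_D$ be maximally entangled of rank $D$. Then $W(\psi\otimes\phi_D)\to\Gamma(\psi)$ for every pure state $\psi$.

## 4. Optimal violation by CV states

### 4.1. Optimization over the squeezing

The two-mode squeezed vacuum is

$$|\psi_r\rangle=\sqrt{1-e^{-2\beta}}\sum_{k\ge0}e^{-\beta k}|k,k\rangle,\qquad e^{-\beta}=\tanh r .$$

Consider $M$ copies, and let $\beta\to0$. The number of multi-indices with $\beta(k_1+\dots+k_M)\le L$ is $\beta^{-M}(L^M/M!+o(1))$. With $a=\beta^{-M}$, the rescaled Schmidt coefficients therefore converge pointwise to

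$$\sigma_M(x)=2^{M/2}\exp[-(M!\,x)^{1/M}].$$

All these functions have unit norm, so the convergence also holds in $L^2$, and Eq. (18) applies.

Finite squeezing cannot exceed the limit. Writing the photon number as $\ell k+j$, with $0\le j<\ell$, shows that the state with parameter $\beta/\ell$ contains the state with parameter $\beta$ as a tensor factor. The parties may ignore the other factor, and $\ell$ can be arbitrarily large. After rescaling $u$ by A.1, we conclude that *the optimum over all squeezings and measurements is*

$$\sup_rW(\psi_r^{\otimes M})=\lim_{r\to\infty}W(\psi_r^{\otimes M})=\Gamma_M:=\inf_{u\ \mathrm{admissible}}8\big\langle e^{2L}u(e^{-L})\big\rangle,\tag{19}$$

*where $L>0$ has the gamma density $2^ML^{M-1}e^{-2L}/(M-1)!$.*

The optimum of $W$ with $d$ outcomes is nondecreasing in $d$. By Eq. (2), the optimum of $B_d$ thus converges to $\Gamma_M$, and it is at most $\Gamma_M+(\Gamma_M-2)/(d-1)$ for each $d$.

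### 4.2. One squeezed pair

For $M=1$, Eq. (19) reads $\Gamma_1=16\inf_u\int_0^1u(s)\,ds/s$. Inserting $u_0$ and integrating by parts gives

$$\Gamma_1\le\frac{32}\pi\int_0^1\mathrm{arsinh}\Big(\sin\frac{\pi s}2\Big)\ln\frac1s\,ds.\tag{20}$$

On $[0,1]$ we have

$$\mathrm{arsinh}\,z\le z-\frac{z^3}6+\frac{3z^5}{40}-0.0269\,z^7 .$$

Indeed, the integral form of the Taylor remainder of $(1+z^2)^{-1/2}$ shows that $(z-z^3/6+3z^5/40-\mathrm{arsinh}\,z)/z^7$ decreases, and its value at 1 exceeds 0.0269.

Next, $\int_0^1\sin(\kappa s)\ln(1/s)\,ds=\mathrm{Cin}(\kappa)/\kappa$, where Cin is the entire cosine integral. For $\kappa=\pi/2,\ 3\pi/2,\ 5\pi/2,\ 7\pi/2$, the tabulated values [17] give 0.35447, 0.49355, 0.32015 and 0.27868. The corresponding integrals of the powers 1, 3, 5 and 7 of $\sin(\pi s/2)$ are 0.35447, 0.14246, 0.08732 and 0.06256. The integral in Eq. (20) is therefore less than 0.3357, so $\Gamma_1<3.42$.

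For a lower bound, take

$$f\Big(\frac{j+x}4\Big)=i^je^{3|x|},\qquad|x|<\tfrac12,\quad j=0,1,2,3 .$$

Its squared norm is $(e^3-1)/3$, and only frequencies congruent to 1 modulo 4 occur. With $\kappa_n=2\pi(n-\frac14)$, the coefficients at negative frequencies are

$$|\hat f(1-4n)|=\frac{\sqrt2\,e^{3/2}(\kappa_n-3)+6(-1)^n}{\kappa_n^2+9},\qquad n\ge1 .$$

The first four squares are 0.02419, 0.19036, 0.07549 and 0.05839. In the remaining squares, the cross terms alternate with decreasing modulus and begin with a negative term, so they may be dropped. By convexity, the tail is at most

$$\int_{9/2}^\infty\Big[\frac{2e^3}{(\kappa_n+3)^2}+\frac{36}{\kappa_n^4}\Big]dn<0.2154 .$$

The total is less than 0.5639, and hence

$$\frac{4Q(f)}{\|f\|^2}>4-\frac{24\times0.5639}{e^3-1}>3.2908 .$$

Now apply Eq. (16) to $e^{-3b/2}f$ for $b=1,2,\dots$. The modulus of this function is $e^{-L}$, with $L$ uniform on $[3(b-1)/2,\,3b/2]$. Summing over $b$ gives $16\int_0^\infty u(e^{-L})\,dL\ge3.2908$ for every admissible $u$. Thus *the optimum for the two-mode squeezed vacuum satisfies*

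$$3.29<\Gamma_1<3.42.\tag{21}$$

The measurement behind the lower bound cuts the Fock levels into blocks over which the amplitude falls by $e^{3/2}$. Each block is reordered to follow $|f|$ and then measured as in Section 3.1.

### 4.3. Many squeezed pairs

In each quadrant we use polar coordinates $(\varrho,\theta)$, with $|\theta|\le\pi/4$ measured from the bisector.

We begin with the upper bound. Put $\epsilon=M^{-1/2}$. Fix a smooth function $h$ with $\inf h>0$ and with $h'$ of compact support. In every quadrant, set

$$u=\varrho^2\Big[\tfrac12+\epsilon h\cos2\theta+\epsilon^2\big(h^2-h'\,\theta\sin2\theta\big)+C\epsilon^3\Big],$$

where $h$ and $h'$ are evaluated at $\zeta=\epsilon(\ln\varrho+M/2)$. Differentiation gives

$$\Delta u=2+4\epsilon^2h^2+4C\epsilon^3+O(\epsilon^3),\qquad\det(D^2u-1)=-4\epsilon^2h^2+O(\epsilon^3).$$

The errors are uniform in position, and independent of $C$ when $C\epsilon\le1$. Since $\det D^2u=\Delta u-1+\det(D^2u-1)$, the Hessian is positive with determinant at least 1 for large $C$ and small $\epsilon$.

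At $\theta=\pi/4$ we have $u_\theta=-\varrho^2(2\epsilon h+\epsilon^2h')<0$, and $u$ is even in $\theta$. The kinks along the axes are therefore convex, and $u$ is admissible.

In Eq. (19), the variable $\zeta=\epsilon(M/2-L)$ tends in distribution to a centred Gaussian $Z$ of variance $1/4$. Hence

$$\limsup_{M\to\infty}M(\Gamma_M-4)\le8\Big\langle h(Z)^2-\frac\pi4h'(Z)\Big\rangle .$$

Letting $h$ approximate $(\pi/2)\max(\zeta,0)$ gives

$$\limsup_{M\to\infty}M(\Gamma_M-4)\le8\Big(\frac{\pi^2}{32}-\frac{\pi^2}{16}\Big)=-\frac{\pi^2}4.\tag{22}$$

For the lower bound, let $u$ be any admissible function and define

$$V(z)=\max_w\Big[\mathrm{Re}(\bar wz)-\tfrac12u(w)-\tfrac14|w|^2\Big].$$

This is a convex function with Lipschitz gradient, and $0\le V\le|z|^2$. If $u$ is smooth with Hessian eigenvalues $\mu_1,\mu_2$, then

$$\Delta V=\frac2{1+\mu_1}+\frac2{1+\mu_2}\le2,$$

because $\mu_1\mu_2\ge1$. By A.2, $\Delta V\le2$ holds in general.

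Write $\Lambda=\ln(1/|z|)$ and $\theta_\Lambda=\min\{\pi/4,\ \Lambda\tan(\pi/2M)\}$. In every quadrant, put

$$g=\mathrm{Re}\,(\Lambda+i\theta)^M\quad\text{for }\Lambda>0,\ |\theta|\le\theta_\Lambda,$$

and $g=0$ otherwise. Away from the origin, $g$ is continuous and nonnegative, and it is harmonic off the eight arcs $\theta=\pm\theta_\Lambda$. Let $\nu=\Delta g$ there. By the Cauchy-Riemann equations, each arc contributes a positive measure whose mass up to $\Lambda$ is

$$L^M:=\mathrm{Im}\,(\Lambda+i\theta_\Lambda)^M .$$

This defines $L$ as an increasing function of $\Lambda$. Since $g$ grows only like a power of a logarithm at the origin, Green's identity gives

$$\int\big(V-\tfrac12|z|^2\big)d\nu=\int g\,(\Delta V-2)\,d^2z\le0 .$$

Pair each point $z$ of an arc with the point $w$ of modulus $e^{-L}$ on the adjacent half-axis. The definition of $V$ implies

$$u(w)\ge\tfrac12|w|^2-|w-z|^2-2\big(V(z)-\tfrac12|z|^2\big).$$

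After normalization, $|w|^2d\nu$ gives $L$ the gamma density of Eq. (19). Integrating against $\nu$, we obtain

$$\Gamma_M\ge4-8\big\langle|1-z/w|^2\big\rangle,\qquad\frac zw=\exp\Big[L-\Lambda\pm i\Big(\frac\pi4-\theta_\Lambda\Big)\Big].\tag{23}$$

To estimate the average, put $\alpha=\arctan(\theta_\Lambda/\Lambda)\le\pi/2M$, so that $L=\Lambda\sec\alpha\,(\sin M\alpha)^{1/M}$. Then $L\le\Lambda+O(1/M)$ everywhere, so $|1-z/w|$ is bounded.

The arcs meet the axes at $\Lambda_*=(\pi/4)\cot(\pi/2M)=M/2+O(1/M)$. For $\Lambda\le\Lambda_*+M^{2/3}$ we have $M\alpha=\pi/2+O(M^{-1/3})$, which gives $L-\Lambda=O(M^{-2/3})$. In this range,

$$|1-z/w|\le\frac\pi4\max\Big(1-\frac{2L}M,\,0\Big)+O(M^{-2/3}).$$

The remaining range has probability at most $e^{-cM^{1/3}}$ for some $c>0$, by the Chernoff bound. The variable $\sqrt M(1-2L/M)$ tends to a standard Gaussian and has bounded fourth moment. Thus

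$$\big\langle|1-z/w|^2\big\rangle\le\frac{\pi^2+o(1)}{32M}.$$

Combining Eqs. (22) and (23), we find that *the optimum for $M$ squeezed pairs is*

$$\Gamma_M=4-\frac{\pi^2+o(1)}{4M}.\tag{24}$$

## 5. Final remarks

We bounded the CGLMP violation of every pure state by a convex variational problem and showed that the bound is exact in the limit of many Schmidt coefficients. In that limit, general SU($d$) transformations give no advantage over reordering the Schmidt basis and applying phase shifts and Fourier transformations in blocks.

For the two-mode squeezed vacuum, the finite optimal squeezing found in [8] reflects the restriction to a fixed modulus $d$. As $r\to\infty$, those measurements see only a flat spectrum. Unrestricted measurements can exploit the slow decay of the Schmidt coefficients, and infinite squeezing is then optimal. One pair nevertheless stays a finite distance from the algebraic maximum, and $M$ pairs close the gap at the rate given by Eq. (24).

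We have not found a closed form for $\Gamma_1$; Eq. (19) determines it and Eq. (21) brackets it. The bound (13) need not be attained at fixed finite squeezing or fixed $d$, and the exact optimum in those cases is not determined here.
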